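\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{fact}[theorem]{Fact}

\title{Online Recoloring of 3-Colorable Graphs Is Polynomially Hard for Every Fixed Palette}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{online algorithms, competitive ratio, recoloring, resource augmentation}

\begin{document}
\maketitle

\begin{abstract}
In \emph{online recoloring}, edges arrive on $n$ vertices, and an algorithm keeps a proper coloring while paying for each vertex that it recolors. Logarithmic competitive ratios are known for bipartite graphs and for palettes larger than the maximum degree. Rajaraman and Wasim showed that mild resource augmentation extends such guarantees to colors of bounded capacity. For general $k$-colorable graphs with constant $k$, the known randomized lower bounds are only logarithmic.

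Our main result is that no constant amount of augmentation gives a polylogarithmic ratio once $k\ge3$. For \emph{every} constant $c$ there is an $\eps>0$ such that any randomized algorithm with $c$ colors of unbounded capacity has competitive ratio $\Omega(n^{\eps})$, even on unweighted $3$-colorable graphs. The bound is unconditional and holds against an oblivious adversary.

Our second set of results determines the competitive ratio without extra colors, for every fixed $k\ge3$, with or without capacities. The randomized ratio is $\Theta(n)$ in both the online and the \emph{fully dynamic} model, for unit or arbitrary weights. The deterministic ratio is $\Theta(n^2)$ in the online model. In the fully dynamic model it is $\Theta(n^3)$ for unit weights and $2^{\Theta(n)}$ for arbitrary weights.
\end{abstract}

\section{Introduction}
An anti-affinity request tells a scheduler to keep two virtual machines on different clusters, and honoring it may require migrations. Azar, Machluf, Patt-Shamir and Touitou \cite{AMPT} modeled this as a coloring problem: machines are vertices, clusters are colors and requests are edges. Rajaraman and Wasim \cite{RW} added cluster capacities. The algorithms of both papers need two clusters, or more clusters than any machine has conflicts. Nothing in the application guarantees either condition. We ask what is possible when the requests are only known to fit on $k$ clusters, and whether spare clusters can make up for not knowing the future.

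\subparagraph{Online Recoloring.} An instance has a set $V$ of $n$ vertices, positive weights $w(v)$, an initial coloring $f_0:V\to[k]$, and a sequence $\sigma$ of edges that form a $k$-colorable graph. After each edge, the algorithm must hold a proper coloring of all edges seen so far. Changing the color of $v$ costs $w(v)$, and the instance is \emph{unweighted} if all weights are $1$. An algorithm is $\alpha$-competitive if its expected cost on every fixed $\sigma$ is at most $\alpha\,OPT_\sigma$, where $OPT_\sigma$ is the optimal offline cost with $k$ colors. Running time is not restricted.

\subparagraph{Fully Dynamic Recoloring.} Here only the endpoints of the current request must have different colors, and the requests need not form a $k$-colorable graph. The competitive guarantee may include an additive term that does not depend on $\sigma$.

\subparagraph{Capacities and Resource Augmentation.} In the capacitated problem every color class must have weight at most $B$. We assume that $f_0$ obeys this bound and that the requests can be served within it. An online algorithm may be augmented with a larger capacity, or with $c\ge k$ colors. All our upper bounds hold for every $B$, including $B=\infty$, without augmentation. All our lower bounds hold when the offline algorithm has the smallest possible capacity $B=w(V)/k$ and the online algorithm has unbounded capacity. In the lower bounds $n$ is a multiple of $k$.

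\subsection{Related Work}
\subparagraph{Online Recoloring.} For $k=2$ the online ratio is $\Theta(\log n)$, both without capacities \cite{AMPT} and with capacities augmented by a factor $1+\eps$ \cite{RW}. With $\Delta+1$ colors and maximum degree $\Delta$, the randomized ratio is $\Theta(\log\Delta)$ \cite{AMPT}. It drops to $O(1)$ when colors and capacities are overprovisioned and $\Delta=O(\sqrt{n/\log n})$ \cite{RW}. For general $k$, Azar et al.\ prove lower bounds of $\Omega(k\log(n/k))$ for deterministic and $\Omega(\log k\log(n/k))$ for randomized algorithms, and a deterministic bound of $\Omega(n)$ under tight capacities. For the fully dynamic problem with $k=2$, the deterministic ratio is $\Omega(n)$, and it is $O(n\log n)$ for unit weights with augmented capacities \cite{RW}. That paper leaves open the fully dynamic problem with more colors or with weights. Patt-Shamir, Ros\'en and Umboh \cite{PRU} study extra colors, for bipartite graphs.

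\subparagraph{Dynamic and Online Coloring.} Barba et al.\ \cite{Barba} prove a polynomial lower bound on the number of recolorings per update for every fixed palette. It holds for bipartite graphs and therefore needs deletions, since under insertions alone $O(n\log n)$ recolorings suffice for these graphs \cite{AMPT}. For online coloring of $k$-colorable graphs with no recoloring at all, see \cite{KYY,Maghrebi}. Fleming and Yoshida \cite{FY} use PCP techniques for unconditional lower bounds on the sensitivity of approximation algorithms.

\subparagraph{Hardness of Approximate Coloring.} Coloring a $3$-colorable graph with any constant number of colors was recently shown to be NP-hard. One proof combines the work of Fei, Minzer and Wang \cite{FMW} with earlier reductions \cite{GS,KOWZ}, and another is due to OpenAI \cite{OpenAI}. NP-hardness does not constrain our algorithms, which may compute optimal colorings. Our proof does borrow substantially from the method of \cite{OpenAI}, as Section~\ref{sec:overview} explains, but it assumes no result of these papers.

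\subparagraph{Metrical Task Systems.} Recoloring is a metrical task system on at most $k^n$ states. General results give a deterministic ratio below $2k^n$ \cite{BLS} and a randomized ratio of $O(n^2\log^2k)$ \cite{BCLL}. Hwang \cite{Hwang} gives tight randomized bounds for the related generalized server problem on uniform metrics.

\subsection{Our results}
\subparagraph{Recoloring with Extra Colors.} Our main theorem rules out polylogarithmic ratios for every constant palette.

\begin{theorem}\label{thm:main}
For every $c\ge3$ there is an $\eps>0$ such that the following holds for all large $n$. There is a distribution over edge sequences on $n$ vertices, each forming a $3$-colorable graph, on which every online algorithm that maintains a proper $c$-coloring makes at least $n^{1+\eps}$ recolorings in expectation.

Consequently, for $3\le k\le c$, every randomized algorithm with $c$ colors has competitive ratio $\Omega(n^\eps)$ for unweighted online $k$-recoloring, and also for unweighted fully dynamic $k$-recoloring.
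\end{theorem}

Thus two colors suffice to keep a growing bipartite graph colored with $O(n\log n)$ recolorings, while no constant number of colors suffices for $3$-colorable graphs with $n^{1+o(1)}$ recolorings.

\subparagraph{Capacitated $k$-Recoloring.} Without extra colors we obtain matching bounds.

\begin{theorem}\label{thm:rand}
For every $k\ge2$ there is a randomized $O(n\log k)$-competitive algorithm for weighted online and fully dynamic $k$-recoloring. For every fixed $k\ge3$, every randomized algorithm with $k$ colors has ratio $\Omega(n)$ in both models, even on unweighted instances.
\end{theorem}

\begin{theorem}\label{thm:det}
For every fixed $k\ge3$, the optimal competitive ratio of deterministic algorithms with $k$ colors is
\begin{enumerate}[(i)]
\item $\Theta(n^2)$ for online recoloring, weighted or unweighted;
\item $\Theta(n^3)$ for unweighted fully dynamic recoloring;
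\item $2^{\Theta(n)}$ for weighted fully dynamic recoloring.
\end{enumerate}
\end{theorem}
The lower bounds of Theorems~\ref{thm:rand} and~\ref{thm:det} are proved in Appendix~\ref{app:lb}.

\subsection{Technical Overview}\label{sec:overview}
\subparagraph{The Lower Bound with Extra Colors.} With three colors, a graph can compute an error-correcting encoding of a secret string. Revealing the secret one bit at a time then forces many large recolorings. Extra colors defeat this construction, because the algorithm can give the encoding one palette and the circuit another.

We therefore use many more layers than there are colors. Each layer is $M$ times lighter than the previous one and is replaced $M$ times more often, so all layers have the same total weight. Whenever a layer is replaced, a new piece of the secret is revealed, and this layer and the lighter ones encode a proof of its value. An algorithm whose cost is $o(M)$ times the total weight must usually leave each layer untouched while the next one is in use. We show that its coloring would then predict a piece of the secret before that piece is revealed.

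The layers are arranged as in the multilayered PCP of \cite{DGKR}. To decode a coloring we take four ideas from \cite{OpenAI}: distance functions on a torus, short lists of labels obtained from Austin's junta theorem, a layer with coefficient $1$ that absorbs phase shifts, and a Ramsey argument that assigns each label to a layer.

The online setting raises two obstacles. First, the distance function of \cite{OpenAI} depends on the whole graph, which for us includes the future. We use distances within short segments of layers, and show by monotonicity that these approximate the distances in longer segments. Second, heavy layers cannot contain proofs of later claims, so agreement between two segments is no contradiction. We obtain agreement among \emph{three} segments, using the Lusternik--Schnirelmann theorem. The resulting three-prover game is reduced to a two-prover game by comparing two independent futures.

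\subparagraph{Bounds for $k$ Colors.} The randomized algorithm follows the minimizer of a randomly perturbed work function, in the spirit of \cite{KV} and of the functional Steiner point \cite{Sellke}. For the cubic lower bound, the secret is a pair of walks in an expander. Each step lets the adversary force $\Omega(n^2)$ recolorings of $\Omega(n)$ vertices each, while the offline algorithm pays $O(1)$ amortized.

\subsection{Open Problems}
The exponent in Theorem~\ref{thm:main} comes from Ramsey's theorem and is extremely small. What is its true dependence on $c$, and how many colors does a polylogarithmic ratio require? The optimal dependence on $k$ in Theorem~\ref{thm:rand} is also open. We do not close the deterministic gap of \cite{RW} for fully dynamic $2$-recoloring.

\section{Recoloring with Extra Colors}
\subsection{Preliminaries}
We use Ramsey's theorem and the following published results.

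\begin{fact}[\cite{Spielman}]\label{f:code}
For every $m$ there is a linear map $\Enc:\{0,1\}^m\to\{0,1\}^{O(m)}$, computed by $O(m)$ gates of fan-in two, under which distinct messages are at Hamming distance $\Omega(m)$.
\end{fact}

\begin{fact}[PCPs of proximity \cite{BGHSV,DR}]\label{f:pcpp}
For every $\delta>0$ there is a $d$ with the following property. For every circuit $C$ with input variables $Z$, there is a multiset of $|C|^{O(1)}$ constraints, each on $d$ Boolean variables from a superset of $Z$. Every accepted input extends to an assignment satisfying all constraints. If an input differs from every accepted input in at least $\delta|Z|$ positions, then every extension of it violates at least half of the constraints.
\end{fact}

\begin{fact}[\cite{Raz}]\label{f:raz}
For all $\gamma,\beta>0$ and $s$ there is an $r$ such that, for every two-prover game with answers of at most $s$ bits and value at most $1-\gamma$, the $r$-fold parallel repetition has value at most $\beta$.
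\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{Austin}}]\label{f:junta}
For all $c,\eta>0$ there is a $K_0$ such that, for every $N$, every function $[0,1]^N\to\mathbb R$ that is $c$-Lipschitz in the sup norm is within $L_1$-distance $\eta$ of a function of at most $K_0$ coordinates.
\end{fact}

\begin{fact}[Lusternik--Schnirelmann; see \cite{Matousek}]\label{f:ls}
If $c$ closed sets cover the boundary of $[-1,1]^c$, then one of them contains two opposite points.
\end{fact}

\subparagraph{Meeting the Capacity.} Give every vertex of a construction $k-1$ isolated partners of the same weight, and let each such group initially use all $k$ colors. The offline algorithm can recolor a vertex by swapping its color with a partner's. It then obeys the capacity $w(V)/k$ and at most doubles its cost. We apply this padding in all lower bounds.

A distribution over edge sequences on $N$ unweighted vertices is \emph{$\Lambda$-hard} if every sequence forms a $k$-colorable graph, and every deterministic online algorithm with $c$ colors has expected cost at least $\Lambda$ from every initial coloring.

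\begin{lemma}\label{lem:transfer}
Given a $\Lambda$-hard distribution, every randomized algorithm with $c$ colors has ratio at least $\Lambda/(4N)$ on $kN$ vertices, in both models.
\end{lemma}
\begin{proof}
The offline algorithm serves a sequence for at most $2N$, which settles the online model.

A deterministic fully dynamic algorithm $D$ yields an online algorithm as follows. After the $t$th insertion, present all current edges to $D$ in $N$ rounds, and let $p_t$ be its cost, with $p_0=0$. If $D$ does not move during some round, its coloring in that round is proper and we adopt it. Otherwise $p_t\ge N$, and we adopt any proper coloring. In all cases step $t$ costs us at most $p_{t-1}+p_t$. Hence $D$ pays at least $\Lambda/2$ in expectation.

Now repeat with independent samples. Conditioned on the past and on its random bits, a randomized algorithm is deterministic, so it pays at least $\Lambda/2$ per sample in expectation. The offline algorithm pays at most $2N$ per sample.
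\end{proof}

\subsection{Decoding a Colored Chain}
A \emph{chain} of length $L$ consists of nonempty finite sets of \emph{labels} $\Sigma_1,\dots,\Sigma_L$ and maps $\Sigma_j\to\Sigma_{j-1}$. We call the indices \emph{layers}. For $\tau\in\Sigma_j$ and $i\le j$, let $\tau|_i$ be the image of $\tau$ in $\Sigma_i$.

The \emph{chain graph} has a vertex $(j,\phi)$ for every layer $j$ and every $\phi:\Sigma_j\to\{0,1,2\}$. Vertices $(i,\phi)$ and $(j,\psi)$ are adjacent if $\phi(\tau|_i)\ne\psi(\tau|_j)$ for all $\tau\in\Sigma_L$. Every $\tau\in\Sigma_L$ thus gives a proper $3$-coloring $(j,\phi)\mapsto\phi(\tau|_j)$.

A \emph{colored chain} also has maps $f_j:\{0,1,2\}^{\Sigma_j}\to[c]$, which need not form a proper coloring. Its \emph{segment} on an interval $I$ of layers consists of the sets $\Sigma_j$ and colorings $f_j$ for $j\in I$, and the maps between these sets.

\begin{lemma}\label{lem:chain}
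For every $c\ge3$ there are $L$, $K$ and a rule that assigns a list of $K$ labels from $\Sigma_{\min I}$ to each interval $I$ of a colored chain of length $L$. The list depends only on the segment on $I$. If the coloring is proper, then there are intervals $I_1,I_2,I_3$, a layer $a$, and labels $\tau_1,\tau_2,\tau_3$ from the respective lists, such that
\[
\max I_1<a<\min I_2,\qquad \max I_2<\min I_3,\qquad \tau_1|_1=\tau_2|_1,\qquad \tau_2|_a=\tau_3|_a .
\]
\end{lemma}

\begin{proof}
Let $h=1/(24c)$, let $Y=\{y\in(h\mathbb Z)^c:\|y\|_\infty=1\}$, and let $\eta=1/(200\,c\,2^c|Y|)$.

\emph{Step 1: distance functions.} Let $\T=\mathbb R/\mathbb Z$, and let $\dist$ be the sup metric on powers of $\T$. Round a point of $\T$ to $0$, $1$ or $2$ according to whether it lies in $[0,\frac13)$, $[\frac13,\frac23)$ or $[\frac23,1)$. The \emph{color} of $\theta\in\T^{\Sigma_\ell}$ is the value of $f_\ell$ on its coordinatewise rounding. For $j\ge\ell$, the \emph{lift} of $\theta$ to $\T^{\Sigma_j}$ is $\tau\mapsto\theta(\tau|_\ell)$. Lifting does not increase distances.

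For $i\le j$ and $\gamma\in[c]$, let $A^\gamma_{ij}\subseteq\T^{\Sigma_j}$ consist of the lifts of all points of color $\gamma$ from layers $i,\dots,j$. Let $\delta^\gamma_{ij}(\theta)=\dist(\theta,A^\gamma_{ij})$, with value $\frac12$ if the set is empty. These functions are $1$-Lipschitz and satisfy the following.
\begin{description}
\item[(D1)] For every $\theta$ there is a $\gamma$ with $\delta^\gamma_{ij}(\theta)=0$.
\item[(D2)] If $[i,j]\subseteq[i',j']$ and $\theta'$ is the lift of $\theta$, then $\delta^\gamma_{i'j'}(\theta')\le\delta^\gamma_{ij}(\theta)$.
\item[(D3)] If the coloring is proper, then $\delta^\gamma_{ij}(\theta)+\delta^\gamma_{ij}(\theta')+\dist(\theta+\frac12,\theta')\ge\frac16$ for all $\theta,\theta'$.
\end{description}
The first two are immediate. If (D3) failed, the triangle inequality would give $\omega,\omega'\in A^\gamma_{ij}$ with $\dist(\omega+\frac12,\omega')<\frac16$. These points are more than $\frac13$ apart in every coordinate, so their roundings differ in every coordinate. They therefore come from adjacent vertices of color $\gamma$, which is impossible.

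\emph{Step 2: the lists.} For $1\le s\le c$, an \emph{$s$-tuple} is a sequence of layers $T=(i<\ell_1<\dots<\ell_s<j)$. An \emph{$s$-pattern} is $p=(\gamma;t_1,\dots,t_s)$ with $\gamma\in[c]$, $t_r\in\{h,2h,\dots,1\}$ and $\max_r t_r=1$. Its \emph{pivot} is the first $r$ with $t_r=1$. For $\xi_r\in[0,1]^{\Sigma_{\ell_r}}$ define
\[
H_{p,T}(\xi_1,\dots,\xi_s)=\delta^\gamma_{ij}\Big(\tau\mapsto\sum_{r=1}^s t_r\,\xi_r(\tau|_{\ell_r})\bmod1\Big).
\]
This function is $c$-Lipschitz and is determined by the segment on $[i,j]$. Using Fact~\ref{f:junta}, fix for each such function an approximation $J_{p,T}$ with $L_1$-error at most $\eta$ that reads at most $K_0$ coordinates. Take the coordinates that $J_{p,T}$ reads in $\xi_r$, where $r$ is the pivot, and map them to $\Sigma_i$. Collecting them over all $s$-patterns, and padding, gives labels
\[
\lambda_1(T),\dots,\lambda_{K_1}(T)\in\Sigma_i ,
\]
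where $K_1$ depends only on $c$. The list of $[i,j]$ consists of these labels for all tuples with endpoints $i$ and $j$, padded to length $K=2^LK_1$.

\emph{Step 3: a homogeneous set of layers.} We choose $L$ so large that every colored chain has a set $\Omega$ of $6c+2$ layers with the following properties.
\begin{description}
\item[(R1)] For each $s$-pattern $p$, the means $\E H_{p,T}$ over $s$-tuples $T\subseteq\Omega$ differ by at most $\eta$.
\item[(R2)] For tuples $T,T'\subseteq\Omega$ and a layer $e\in\Omega$ smaller than all their entries, whether $\lambda_\alpha(T)|_e=\lambda_\beta(T')|_e$ depends only on $\alpha$, $\beta$ and the order type of $(T,T')$.
\end{description}
Here the order type records the lengths of the tuples and all comparisons between their entries. To obtain $\Omega$, color each set of at most $2c+5$ layers by the values $\lfloor\E H_{p,T}/\eta\rfloor$ and the truth values in (R2) that it determines. The number of colors depends only on $c$, so Ramsey's theorem gives an $L$ that depends only on $c$.

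Call a position $q\in[s+2]$ \emph{free} for $(s,\alpha)$ if $\lambda_\alpha(T)|_e=\lambda_\alpha(T')|_e$ for some $e,T,T'$ as in (R2), where $T,T'$ are $s$-tuples that differ exactly in position $q$. By (R2), the equality then holds for all such $e,T,T'$.

Suppose that all positions are free for some $(s,\alpha)$. Any two $s$-tuples in $\Omega$ above $e$ are connected by changes of one entry at a time, so $\lambda_\alpha(T)|_e$ is the same for all of them. Since $|\Omega|\ge3(c+2)+2$, we can choose $e<T_1<a<T_2<T_3$ in $\Omega$. The labels $\tau_i=\lambda_\alpha(T_i)$ and the intervals spanned by the $T_i$ then satisfy the lemma.

It remains to rule out that the coloring is proper and every $(s,\alpha)$ has a position that is not free. Assume both.

\emph{Step 4: every label has an owner.} Name the elements in odd positions of $\Omega$ as
\[
e<i_1<\ell_1<j_1<\dots<i_c<\ell_c<j_c ,
\]
and call $\{i_r,\ell_r,j_r\}$ \emph{block} $r$. For nonempty $S\subseteq[c]$ let $T_S=(i_{\min S},(\ell_r)_{r\in S},j_{\max S})$, and let $Z_S=\{\lambda_\alpha(T_S)|_e:\alpha\in[K_1]\}$. We claim that there is a map $o:\Sigma_e\to[c]$ with
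\begin{equation}\label{eq:owner}
o(\tau)\in S\quad\text{whenever }\tau\in Z_S .
\end{equation}
If $\tau$ lies in no $Z_S$, choose $o(\tau)$ arbitrarily. Otherwise fix one representation $\tau=\lambda_\alpha(T_S)|_e$. Let $u$ be the entry of $T_S$ in a position that is not free for $(|S|,\alpha)$, and let $o(\tau)$ be the block of $u$.

Suppose that also $\tau=\lambda_\beta(T_{S'})|_e$, but $u\notin T_{S'}$. Obtain $T^+$ from $T_S$ by replacing $u$ with its successor in $\Omega$. Then $(T^+,T_{S'})$ has the same order type as $(T_S,T_{S'})$. By (R2), $\lambda_\alpha(T^+)|_e=\tau=\lambda_\alpha(T_S)|_e$, so the position of $u$ is free, a contradiction. Hence $u\in T_{S'}$. Since $T_{S'}$ meets only blocks in $S'$, this proves \eqref{eq:owner}.

\emph{Step 5: only the signs of active blocks matter.} Write $\delta^\gamma$ for $\delta^\gamma_{i_1j_c}$, and choose $\xi_r\in[0,1]^{\Sigma_{\ell_r}}$ uniformly and independently for $r\in[c]$. For $y\in Y$ and $z\in\{0,\frac12\}^c\subseteq\T^c$, define $\theta_{y,z}\in\T^{\Sigma_{j_c}}$ by
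\[
\theta_{y,z}(\tau)=z_{o(\tau|_e)}+\sum_{r=1}^c|y_r|\,\xi_r(\tau|_{\ell_r})\bmod1 .
\]
We claim that if $z$ and $z'$ agree on the support $S$ of $y$, then
\begin{equation}\label{eq:sign}
\E\,\big|\delta^\gamma(\theta_{y,z})-\delta^\gamma(\theta_{y,z'})\big|\le4\eta .
\end{equation}
Let $p=(\gamma;(|y_r|)_{r\in S})$ and $T^*=(i_1,(\ell_r)_{r\in S},j_c)$. By (D2) we have $H_{p,T^*}\le H_{p,T_S}$ pointwise, and by (R1) their means differ by at most $\eta$. Hence $\|H_{p,T^*}-J_{p,T_S}\|_1\le2\eta$.

Let $r\in S$ be the block of the pivot, so that $|y_r|=1$. Obtain $\xi^z$ from $(\xi_{r'})_{r'\in S}$ by adding $z_{o(\tau|_e)}$ modulo $1$ to $\xi_r(\tau)$, for every $\tau\in\Sigma_{\ell_r}$. Then $\xi^z$ is uniformly distributed, and $\delta^\gamma(\theta_{y,z})=H_{p,T^*}(\xi^z)$. Every coordinate $\tau$ of $\xi_r$ read by $J_{p,T_S}$ has $\tau|_e\in Z_S$. So \eqref{eq:owner} gives $J_{p,T_S}(\xi^z)=J_{p,T_S}(\xi^{z'})$, and \eqref{eq:sign} follows from the triangle inequality.

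\emph{Step 6: the contradiction.} Let $z^y_r=\frac12$ if $y_r<0$, and $z^y_r=0$ otherwise. Sum \eqref{eq:sign} with $z'=z^y$ over all $\gamma$, all $y$, and all $z$ that agree with $z^y$ on the support of $y$. The total is at most $4\eta\,c\,2^c|Y|<\frac1{24}$. We can therefore fix $\xi$ so that each of these differences is less than $\frac1{24}$.

By (D1), assign to each $y\in Y$ a color $\gamma$ with $\delta^\gamma(\theta_{y,z^y})=0$. Every point of the boundary of $[-1,1]^c$ is within $h/2$ of $Y$ in the sup norm. Applying Fact~\ref{f:ls} to the closed $h/2$-neighborhoods of the color classes gives $y,y'\in Y$ of the same color $\gamma$ with $\|y+y'\|_\infty\le h$.

If $y_r$ and $y'_r$ are both nonzero, they have opposite signs. So there is a $z$ that agrees with $z^y$ on the support of $y$, and such that $z+\frac12$ agrees with $z^{y'}$ on the support of $y'$. Put $\theta=\theta_{y,z}$ and $\theta'=\theta_{y',z+1/2}$. Then $\delta^\gamma(\theta)$ and $\delta^\gamma(\theta')$ are both less than $\frac1{24}$, and $\dist(\theta+\frac12,\theta')\le ch=\frac1{24}$. This contradicts (D3).
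\end{proof}

\subsection{A Game with Three Provers}
Fix $L$ and $K$ from Lemma~\ref{lem:chain}, and a constant $\mu$ to be chosen below. Let $M$ be large, and consider the complete $M$-ary tree of depth $L$. A \emph{secret} $x$ assigns a string $x_\nu\in\{0,1\}^\mu$ to every node $\nu$ other than the root. The next lemma provides locally checkable proofs of claims of the form $x_\nu=R$. All these proofs share one part, which depends only on $x$.

\begin{lemma}\label{lem:proofs}
There is an absolute constant $d$ for which the following exist: a set of Boolean variables with a distinguished subset $X$, a multiset $U$ of $M^{O(L)}$ sets of $d$ variables, and a set $P_u(\nu,R)$ of assignments to $u$ for each $u\in U$, node $\nu$ and $R\in\{0,1\}^\mu$. They satisfy:
\begin{enumerate}[(a)]
\item For all $x$ and $\nu$ there is an assignment $A_{x,\nu}$ that satisfies $P_u(\nu,x_\nu)$ for all $u$, and whose restriction to $X$ depends only on $x$.
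\item If $R\ne R'$ and the assignments $A,A'$ agree on $X$, then either $A$ violates $P_u(\nu,R)$ for at least half of the $u$, or $A'$ violates $P_u(\nu,R')$ for at least half of the $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write each pair $(\nu,R)$ as a string $\langle\nu,R\rangle$ as long as a secret. Let $C$ accept an input $(X,W)$ if $X=\Enc(x)$ and $W=\Enc\langle\nu,x_\nu\rangle$ for some $x$ and $\nu$. As the code is linear, $C$ has polynomial size. Let $D$ be the distance of the code. Apply Fact~\ref{f:pcpp} with an absolute constant $\delta$ such that $\delta(|X|+|W|)\le D/2$, and let $U$ be the variable sets of the constraints. Let $P_u(\nu,R)$ contain the assignments that satisfy the constraint on $u$ and agree with $\Enc\langle\nu,R\rangle$ on the variables of $W$. Property (a) is then clear.

Suppose that $A$ satisfies more than half of the $P_u(\nu,R)$. Overwriting its $W$-part by $\Enc\langle\nu,R\rangle$ preserves these constraints. The resulting input is therefore at distance less than $D/2$ from an accepted input, which must have the same $W$-part. So the $X$-part of $A$ is at distance less than $D/2$ from $\Enc(x)$ for some $x$ with $x_\nu=R$. This $x$ is determined by the $X$-part, which proves (b).
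\end{proof}

A \emph{test} is a pair $(u,v)$, with $u$ uniform in $U$ and $v$ a uniform variable of $u$. For $r$ independent tests, write $\mathbf u=(u_1,\dots,u_r)$ and $\mathbf v=(v_1,\dots,v_r)$. Fix a node $\nu$, and choose $R\in\{0,1\}^\mu$ uniformly and independently of the tests. Consider three provers.
\begin{itemize}
\item The first sees only $\mathbf v$, and gives a bit for every $i$ with $v_i\in X$.
\item The second sees $R$ and $\mathbf v$, and gives a bit for every $i$.
\item The third sees $R$ and $\mathbf u$, and gives an element of $P_{u_i}(\nu,R)$ for every $i$.
\end{itemize}
They win if, for every $i$, the second prover's bit equals the value that the third gives to $v_i$, and also equals the first prover's bit when $v_i\in X$.

\begin{lemma}\label{lem:game}
For every $\beta>0$ there are $\mu$ and $r$, independent of $M$, such that the provers win with probability at most $\beta$.
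\end{lemma}
\begin{proof}
For $R\ne R'$ define a two-prover game on a single test. One prover sees $u$ and gives two assignments to $u$. The other sees $v$ and gives two bits. They win if the assignments lie in $P_u(\nu,R)$ and $P_u(\nu,R')$ respectively, assign these two bits to $v$, and the bits are equal when $v\in X$.

The answers of the latter prover form two global assignments. We may assume that they agree on $X$, since a disagreement always loses. By Lemma~\ref{lem:proofs}(b), one of them violates its constraint for at least half of the $u$. On such a $u$, the provers lose with probability at least $1/d$. So the value is at most $1-1/(2d)$. By Fact~\ref{f:raz}, choose $r$ so that the repeated game has value at most $\beta^2/2$. Choose $\mu$ with $2^{-\mu}\le\beta^2/2$.

Let the three provers win with probability $p$, and draw $R,R'$ independently. By the Cauchy--Schwarz inequality, with probability at least $p^2$ they win for both $R$ and $R'$ on the same tests. In that event the second prover's two answers agree whenever $v_i\in X$, because the first prover's answer is the same both times. If $R\ne R'$, the paired answers of the second and third provers therefore win the repeated two-prover game. Hence $p^2\le2^{-\mu}+\beta^2/2\le\beta^2$.
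\end{proof}

\subsection{A Polynomial Lower Bound}
Fix $\mu$ and $r$ from Lemma~\ref{lem:game} with $\beta=1/(2L^7K^3)$. All hidden constants in this subsection depend only on $c$.

\subparagraph{Chains.} A \emph{seed} consists of $r$ tests for each pair $1\le a<b\le L$. There are $Q=(d|U|)^{r\binom L2}$ equally likely seeds. The \emph{view} of layer $j$ records, for each test $(u,v)$ of each pair $(a,b)$, only $v$ if $j<b$, and only $u$ if $j\ge b$.

A secret $x$, a seed, and a leaf with root path $\nu_1,\dots,\nu_L$ define a chain, where $\nu_j$ has depth $j$. A label in $\Sigma_j$ specifies the following for each test $(u,v)$ of each pair $(a,b)$:
\[
\begin{array}{ll}
\text{a bit for $v$ if $v\in X$, and nothing otherwise,}&\text{if }j<a;\\
\text{a bit for $v$,}&\text{if }a\le j<b;\\
\text{an element of }P_u(\nu_a,x_{\nu_a}),&\text{if }j\ge b.
\end{array}
\]
The maps of the chain are restrictions. Each $\Sigma_j$ is nonempty by Lemma~\ref{lem:proofs}(a), and is determined by $x$, $\nu_j$ and the view of layer $j$. Padding with zeros, we regard every $\Sigma_j$ as a subset of the fixed set $\Gamma=\{0,1\}^{dr\binom L2}$.

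\subparagraph{Vertices.} For every node $\nu$ of depth $j\ge1$ and every view $\kappa$ of layer $j$, create a \emph{cloud} $(\nu,\kappa)$ of vertices indexed by $\{0,1,2\}^\Gamma$. Each of its vertices has weight $M^{L-j}q_\kappa$, where $q_\kappa$ is the number of seeds that have view $\kappa$ in layer $j$. The vertex set does not depend on $x$, and its total weight is
\[
N=L\cdot3^{|\Gamma|}\cdot M^LQ=M^{O(1)} .
\]
We place layer $j$ of a chain graph in the cloud given by $\nu_j$ and the view of layer $j$, extending each $\phi:\Sigma_j\to\{0,1,2\}$ by zeros to $\Gamma$.

\subparagraph{Requests.} Choose $x$ uniformly and process the leaves from left to right. At each leaf, insert the edges of the chain graphs of all seeds. The edges inserted at a leaf depend only on the strings $x_\nu$ on its root path.

\begin{lemma}\label{lem:complete}
For every $x$, the resulting graph is $3$-colorable.
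\end{lemma}
\begin{proof}
Define an \emph{honest label} for each cloud $(\nu_j,\kappa)$. For a pair $(a,b)$ with $a\le j$, read its entries from $A_{x,\nu_a}$, where $\nu_a$ is the node of depth $a$ on the path to $\nu_j$. For $a>j$, read them from the common restriction of the assignments $A_{x,\nu}$ to $X$. In every chain, the honest label of layer $L$ maps to the honest labels of all other layers. Coloring each vertex by its value at the honest label of its cloud is therefore proper on every chain graph.
\end{proof}

Fix a deterministic online algorithm with $c$ colors and any initial coloring. Its run depends only on $x$. For the analysis, choose a leaf and a seed uniformly, independently of each other and of $x$, and consider their chain. The \emph{period} of a node is the time during which the leaves below it (or the node itself, if it is a leaf) are processed.

For $j<L$, let $f_j$ be the algorithm's coloring of layer $j$ just before the period of $\nu_{j+1}$. Let $f_L$ be its coloring of layer $L$ at the end of the period of $\nu_L$. This defines a colored chain.

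\begin{lemma}\label{lem:cost}
The colored chain is improper with probability at most $\E[\mathrm{cost}]/(M^{L+1}Q)$.
\end{lemma}
\begin{proof}
Suppose that, for each $j<L$, no vertex in the cloud of layer $j$ is recolored during the period of $\nu_{j+1}$. Then all the $f_j$ agree with the algorithm's coloring at the end of the period of $\nu_L$, which is proper on the chain graph.

Fix $x$. A given node $\nu'$ of depth $j+1$ and a given view $\kappa$ of layer $j$ are chosen with probability $M^{-j-1}q_\kappa/Q$. Let $\nu$ be the parent of $\nu'$. A recoloring in the cloud $(\nu,\kappa)$ during the period of $\nu'$ costs $M^{L-j}q_\kappa$, which is $M^{L+1}Q$ times this probability. Each recoloring belongs to at most one such pair $(\nu',\kappa)$, so a union bound proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sound}
The colored chain is proper with probability at most $\frac12$.
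\end{lemma}
\begin{proof}
If it is proper, the conclusion of Lemma~\ref{lem:chain} holds for one of at most $L^7K^3$ choices of $I_1,I_2,I_3,a$ and of positions in the three lists. Fix one choice and let $b=\min I_3$. Then
\[
I_1\subseteq[1,a-1],\qquad I_2\subseteq[a,b-1],\qquad I_3\subseteq[b,L].
\]
Condition on the leaf, on the tests of all pairs other than $(a,b)$, and on all of $x$ except $R=x_{\nu_a}$. What remains random is $R$ and the tests $(\mathbf u,\mathbf v)$ of the pair $(a,b)$.

The segment on $I_3$ is a function of $(R,\mathbf u)$. Indeed, the views of its layers contain $\mathbf u$ and not $\mathbf v$, its maps are the identity on the $(a,b)$-part of a label, and the coloring of a given cloud at a given time depends only on $x$. In the same way, the segments on $I_1$ and $I_2$ are functions of $(R,\mathbf v)$.

The segment on $I_1$ does not depend on $R$. Its label sets involve only nodes of depth less than $a$. Its colorings were recorded before the period of $\nu_a$, and no edge inserted before that period depends on $R$.

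The $(a,b)$-parts of $\tau_1,\tau_2,\tau_3$ are thus valid strategies for the three provers at the node $\nu_a$. The equality $\tau_2|_a=\tau_3|_a$ implies that the second and third provers agree on every $v_i$. The equality $\tau_1|_1=\tau_2|_1$ implies that the first and second agree on every $v_i\in X$. By Lemma~\ref{lem:game}, both equalities hold with probability at most $\beta$. Finally, $L^7K^3\beta=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cost} and~\ref{lem:sound}, every deterministic algorithm has expected cost at least $M^{L+1}Q/2=\Omega(MN)$. Choose $C=C(c)$ such that $N\le M^C$ for all large $M$. Given $n$, take $M=\lfloor n^{1/C}\rfloor$ and multiply all weights by $\lfloor n/N\rfloor$. The total weight is now between $n/2$ and $n$, and the expected cost is $\Omega(Mn)$.

To remove the weights, replace every vertex by as many copies as its weight, and every edge by a complete bipartite graph. Add isolated vertices to reach $n$. The graph remains $3$-colorable by Lemma~\ref{lem:complete}. An algorithm for this graph gives one for the weighted graph with no larger expected cost, by following a uniformly random copy of each vertex. The lower bound for deterministic algorithms extends to randomized ones by averaging. The distribution is therefore $n^{1+\eps}$-hard for $\eps=1/(2C)$ and large $n$. Lemma~\ref{lem:transfer} gives the bounds on the competitive ratio.
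\end{proof}

\section{Capacitated $k$-Recoloring}
\subsection{A Randomized $O(n\log k)$-Competitive Algorithm}
We solve a more general problem. The cube $\{0,1\}^D$ carries the metric $\rho(x,y)=\sum_iw_i|x_i-y_i|$, with $w_i>0$. Nonempty sets $S_1,S_2,\dots$ arrive online, and at time $t$ the algorithm must move to a point of $S_t$. By symmetry we may assume that it starts at $0$.

\subparagraph{The Algorithm.} Define the work function by
\[
W_0(x)=\rho(0,x),\qquad W_t(x)=\min_{y\in S_t}\big(W_{t-1}(y)+\rho(y,x)\big).
\]
It is $1$-Lipschitz in $x$ and nondecreasing in $t$. At the start, draw each $\zeta_i$ uniformly and independently from $(-w_i,w_i)$. At time $t$, move to the minimizer $x^t$ of $W_t(x)+\langle\zeta,x\rangle$, which is almost surely unique.

\begin{lemma}\label{lem:cube}
The algorithm is $2D$-competitive.
\end{lemma}
\begin{proof}
We have $|\langle\zeta,x-y\rangle|<\rho(x,y)$ for $x\ne y$. Hence $x^0=0$. If $x\notin S_t$, then the point $y\in S_t$ that attains $W_t(x)$ has a smaller perturbed value than $x$. So $x^t\in S_t$.

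Fix $i$ and condition on all $\zeta_j$ with $j\ne i$. Let $a_t$ and $b_t$ be the minima of $W_t(x)+\sum_{j\ne i}\zeta_jx_j$ over $x_i=0$ and over $x_i=1$. Both are nondecreasing, with $a_0=0$ and $b_0=w_i$. Almost surely, $x^t_i=1$ exactly when $\zeta_i<a_t-b_t$. The expected cost in coordinate $i$ up to time $T$ is therefore at most
\[
\sum_{t=1}^T\frac{|(a_t-b_t)-(a_{t-1}-b_{t-1})|}2\le\frac{a_T+b_T-w_i}2 .
\]
Let $x^*$ be the last point of an optimal solution. Then $W_T(x^*)$ and $\rho(0,x^*)$ are both at most $OPT$. Evaluating at $x^*$ and at its neighbor in direction $i$ gives $a_T+b_T\le4\,OPT+w_i$. Each coordinate thus costs at most $2\,OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}, upper bound]
By the Gilbert--Varshamov bound, the colors can be represented by strings of length $\ell=O(\log k)$ at pairwise distance at least $\ell/4$. Give each of the $\ell$ coordinates of a vertex $v$ the weight $w(v)/\ell$. Colorings become points of a cube of dimension $n\ell$, and distances are preserved within a factor $4$. Let $S_t$ be the set of colorings allowed at time $t$ by the requests and the capacities. Lemma~\ref{lem:cube} gives the ratio $8n\ell$.
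\end{proof}

\subsection{Deterministic Algorithms}
The straightforward deterministic algorithms turn out to be optimal.

\begin{proof}[Proof of Theorem~\ref{thm:det}, upper bounds]
For (i), after each new edge move to a feasible coloring closest to $f_0$. There are at most $\binom n2$ moves, and each costs at most $2\,OPT_\sigma$.

For (ii), split the requests greedily into maximal phases whose edges have a proper coloring within the capacities. Keep such a coloring for the current phase, moving only when an edge appears in the phase for the first time. A phase costs at most $n\binom n2$. The offline algorithm must move after serving the first request of a phase and by the time it serves the first request of the next.

Part (iii) follows from \cite{BLS}.
\end{proof}

\appendix
\section{Lower bounds for $k$ colors}\label{app:lb}
Fix $k\ge3$. Each construction below has $O(m)$ vertices, for a parameter $m$ that we take to be $\Theta(n)$.

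\subsection{Formulas as Graphs}
We use a variant of the usual reduction from satisfiability, in which clauses of width at most two need no new vertices. Create a clique $p_1,\dots,p_k$, and call the current color of $p_i$ \emph{color $i$}. All further vertices of the construction are adjacent to $p_4,\dots,p_k$.

For each literal $\ell$ create vertices $\ell,\ell^\circ,\ell^*$. Join $\ell$ to $p_3$ and $\bar\ell$, join $\ell^\circ$ to $p_1$ and $\bar\ell$, and join $\ell^*$ to $p_2$ and $\ell^\circ$. A literal is \emph{true} if its vertex has color $1$. In that case $(\ell,\ell^\circ,\ell^*)$ must have colors $(1,3,1)$. For a false literal the colors $(2,2,3)$ are available, and we call these choices \emph{canonical}. Clauses are added as follows.
\begin{itemize}
\item To forbid $\ell$, join $\ell$ to $p_1$.
\item To forbid $\ell_1\wedge\ell_2$, join $\ell_1$ to $\ell_2^*$.
\item To forbid $\ell_1\wedge\ell_2\wedge\ell_3$, add a triangle and match its vertices to $\ell_1,\ell_2,\ell_3^*$. The triangle can be colored unless these three vertices all have the same color.
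\end{itemize}
Every proper $k$-coloring gives a satisfying assignment. Every satisfying assignment gives a proper coloring through the canonical choices. Flipping a variable that occurs in $O(1)$ clauses of width three changes $O(1)$ vertices of this coloring. A gate of fan-in two takes one variable and $O(1)$ clauses.

To \emph{protect} a string $x$ of $\Theta(m)$ variables, add a circuit computing $\Enc(x)$, together with $m$ variables forced to be true. Two proper colorings with different values of $x$ then differ on $\Omega(m)$ vertices. Indeed, if they differ on $p_1$, then they differ on all $m$ true variables. Otherwise they differ on every bit where the two codewords differ.

In the fully dynamic model, to \emph{enforce} a $k$-colorable graph means to request its monochromatic edges until the algorithm's coloring is proper for it. This ends for every competitive deterministic algorithm, since otherwise its cost would grow without bound while the offline cost stayed bounded.

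\subsection{Proof of Theorem~\ref{thm:rand}, lower bound}
Protect $x\in\{0,1\}^m$. Then fix $x_1,\dots,x_m$ in turn to independent random bits, using one edge for each. At every step, with probability $\frac12$, the algorithm must change $x$ and pay $\Omega(m)$. The distribution is $\Omega(m^2)$-hard for $c=k$, and Lemma~\ref{lem:transfer} applies.\qed

\subsection{Proof of Theorem~\ref{thm:det}(i), lower bound}
Protect $x=(a,b)\in\{0,1\}^m\times\{0,1\}^m$, and add circuits requiring $a\ne0$ and $b\ne0$. Repeat the following $m^2-1$ times: find $i,j$ with $a_i=b_j=1$ in the algorithm's coloring, and forbid $a_i\wedge b_j$. Each repetition costs the algorithm $\Omega(m)$. Some pair is never forbidden, and the corresponding unit vectors satisfy all clauses. The algorithm pays $\Omega(m^3)$, while $OPT_\sigma=O(m)$.\qed

\subsection{Proof of Theorem~\ref{thm:det}(ii), lower bound}
\subparagraph{The Expander.} By \cite{LPS}, there is an even constant $d$ and a family of connected $d$-regular graphs $H$ on $m$ vertices, with girth $\Omega(\log m)$ and all nontrivial eigenvalues at most $d/32$ in absolute value. Consecutive sizes $m$ are within a constant factor of each other. Orient $H$ along an Euler tour, and choose $\ell=\Theta(\log m)$ less than half the girth. Directed walks do not backtrack, so there is at most one directed walk of length $\ell$ from one given vertex to another.

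For a set $R$ of ordered pairs of vertices, let $R^+$ be the set of pairs reached from $R$ by moving both vertices along an arc. We claim that
\begin{equation}\label{eq:expand}
|R|\ge m^2/16\quad\Longrightarrow\quad|R^+|\ge m^2/8 .
\end{equation}
The expander mixing lemma for the tensor square of the undirected graph $H$ gives
\[
\frac{d^2}4|R|\le d^2\,\frac{|R||R^+|}{m^2}+\frac{d^2}{32}\sqrt{|R||R^+|}.
\]
If $|R^+|<m^2/8\le2|R|$, the right side is less than $(\frac18+\frac{\sqrt2}{32})d^2|R|<\frac{d^2}4|R|$, a contradiction.

\subparagraph{Pointers.} A \emph{pointer} $P$ has a variable for every edge of $H$, and a variable $P_\alpha$ for every vertex $\alpha$. A circuit of constant size sets $P_\alpha$ to the parity of the edge variables at $\alpha$, negated at one fixed vertex. The number of true $P_\alpha$ is therefore odd, and in particular positive. The offline algorithm can keep exactly one $P_\alpha$ true, and can move it along an edge of $H$ at cost $O(1)$.

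Let $J=\lfloor m/\ell\rfloor$. The protected string $x$ describes two walks of length $J\ell$. For each walk it stores the binary names of \emph{checkpoints} $0,\dots,J$, the vertices at times $0,\ell,\dots,J\ell$. This takes $\Theta(m)$ bits. Each walk also has three pointers $P,P',C$.

\subparagraph{The Requests.} An \emph{epoch} has phases $t=0,\dots,J\ell-1$. In phase $t=j\ell+i$, with $0\le i<\ell$, we add the following clauses of width two for each walk.
\begin{itemize}
\item $P_\alpha$ implies that each bit of checkpoint $j$ agrees with the name of $\alpha$. Likewise $P'_\beta$ implies that each bit of checkpoint $j+1$ agrees with the name of $\beta$.
\item $P_\alpha\wedge C_\gamma$ is forbidden unless a directed walk of length $i$ leads from $\alpha$ to $\gamma$.
\item $C_\gamma\wedge P'_\beta$ is forbidden unless a directed walk of length $\ell-i$ leads from $\gamma$ to $\beta$.
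\end{itemize}
In a satisfying assignment, $x$ determines the true variables of $P$ and $P'$. By the uniqueness of walks, it also determines the true variable of $C$. So $x$ determines a pair $(\gamma_1,\gamma_2)$ of current positions of the two walks.

We enforce the graph of this formula. Then, $\lfloor m^2/16\rfloor$ times, we read the algorithm's pair $(\gamma_1,\gamma_2)$, forbid the conjunction of the two corresponding $C$-variables, and enforce the new graph. The formula stays satisfiable, because every pair of positions extends to a pair of walks. Each repetition changes $x$ and costs $\Omega(m)$. At the end of the phase we drop all clauses added during it. An epoch costs the algorithm $J\ell\cdot\Omega(m^3)=\Omega(m^4)$.

\subparagraph{The Offline Cost.} Let $F_t$ be the set of pairs forbidden in phase $t$. Let $R_0$ be the complement of $F_0$, and let $R_t=R_{t-1}^+\setminus F_t$. By \eqref{eq:expand} and induction, $|R_t|\ge m^2/16$ for all $t$. Hence some pair of directed walks avoids $F_t$ at every time $t$. We extend both by one step to length $J\ell$.

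The offline algorithm pays $O(m)$ at the start of the epoch to store their checkpoints and set the pointers. It moves each pointer $C$ one step per phase, and moves each $P$ and $P'$ by $\ell$ steps every $\ell$ phases. It pays $O(m)$ for the epoch in total. Repeating epochs gives the ratio $\Omega(m^3)$.\qed

\subsection{Proof of Theorem~\ref{thm:det}(iii), lower bound}
Take variables $x_1,\dots,x_m$ and $y_1,\dots,y_m$, and a circuit requiring $y\ne0$. The vertices $x_i$ and $p_1$ have weight $2^m$, and all other vertices of the construction have weight $1$. For $a\in\{0,1\}^m$, let $G_a$ be obtained by forbidding $y_i\wedge(x_i=a_i)$ for every $i$. The values of $x$ allowed by $G_a$ are exactly those different from $a$.

After enforcing the initial graph, in each round we read the algorithm's value $a$ of $x$ and enforce $G_a$. The value of $x$ is determined by the colors of the heavy vertices, so each round costs the algorithm at least $2^m$.

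In an epoch of $2^m-1$ rounds, some value of $x$ is never excluded. The offline algorithm adopts this value for $O(m2^m)$, and then pays $O(m)$ per round on light vertices. Repeating epochs gives the ratio $\Omega(2^m/m)=2^{\Omega(n)}$.\qed

\end{document}
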